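# Multiple-Edge-Fault-Tolerant (1+ε)-Approximate Shortest-Path Trees of Linear Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an undirected graph with $n$ vertices, arbitrary positive real weights, and a source $s$. An *$f$-edge-fault-tolerant $\sigma$-approximate shortest-path tree* ($f$-EFT $\sigma$-ASPT) is a subgraph that preserves all distances from $s$ within a factor $\sigma$ after any $f$ edges fail. Bilò, Gualà, Leucci and Proietti obtained stretch $2f+1$ with $O(fn)$ edges. They asked whether, for constant $f>1$, stretch arbitrarily close to $1$ is possible with $\widetilde O(n)$ edges. We show that it is, with no logarithmic factor: for all $f\ge1$ and $0<\varepsilon\le1$ there is an $f$-EFT $(1+\varepsilon)$-ASPT with $(2/\varepsilon)^{O(f)}n$ edges. We also prove an unconditional lower bound of $\Omega(\min\{2^fn/\varepsilon,\,n^2\})$. Hence, for fixed $\varepsilon$, the optimal size is $2^{\Theta(f)}n$ throughout the range $f\le\log n$. For directed graphs and for vertex failures we obtain near-linear size when $f$ is constant and the weights are polynomially bounded.

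## 1 Introduction

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges, positive real weights, and a source $s$. A shortest-path tree stores all distances from $s$ in $n-1$ edges, but one failure can destroy it. A subgraph $H$ is an *$f$-EFT $\sigma$-ASPT* if
$$d_{H-F}(s,t)\le\sigma\, d_{G-F}(s,t)\qquad\text{for all } t\in V \text{ and all } F\subseteq E \text{ with } |F|\le f.$$
For $\sigma=1$, a single failure already forces $\Omega(n^2)$ edges. We show that for every constant $f$, any fixed $\sigma>1$ can be attained with $O(n)$ edges.

### 1.1 Related Work

For one failure, Baswana and Khanna [4] obtained stretch $1+\varepsilon$ with $O(n/\varepsilon^3+n\log n)$ edges in unweighted graphs. Bilò, Gualà, Leucci and Proietti [6] obtained $O(n\log n/\varepsilon^2)$ edges in weighted graphs. Baswana, Choudhary, Hussain and Roditty [2] treated directed graphs with weights in $[1,w_{\max}]$, using $\widetilde O(\varepsilon^{-1}n\log w_{\max})$ edges.

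For several failures, Parter and Peleg [24] gave sparse structures of stretch $O(f)$ in unweighted graphs. The main theorem of Bilò, Gualà, Leucci and Proietti [7] gives stretch $2|F|+1$ with $O(fn)$ edges in weighted graphs. Assuming the girth conjecture, that paper also shows that $\widetilde O(n)$ edges cannot give stretch close to $1$ when $f\ge\log n$. It leaves constant $f>1$ open. For weighted graphs, $f\ge2$ and stretch close to $1$, we know of no earlier subquadratic bound on the size of a subgraph.

### 1.2 Our Results

- **An $f$-EFT $(1+\varepsilon)$-ASPT with $(2/\varepsilon)^{O(f)}n$ edges** (Theorem 6), regardless of the weights. For constant $f$, this lowers the stretch of [7] from $2f+1$ to $1+\varepsilon$ at the same asymptotic size, and answers the question posed there. For $f=1$ and fixed $\varepsilon$, it removes the factor $\log n$ from [6].
- **A lower bound** (Theorem 9). Every stretch below $3$ requires $\Omega(\min\{2^fn,n^2\})$ edges, and stretch $1+\varepsilon$ requires $\Omega(\min\{2^fn/\varepsilon,n^2\})$. Thus, for every fixed $1<\sigma<3$, size $\widetilde O(n)$ is achievable exactly when $f=O(\log\log n)$, and size $n^{1+o(1)}$ exactly when $f=o(\log n)$.
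- **Directed graphs and vertex failures** (Theorem 8). Here $n\log^2 n\cdot O(\varepsilon^{-1}\log n\log(nw_{\max}))^f$ edges suffice. This extends the near-linear bound of [2] to every constant $f$, for polynomially bounded weights.

We do not determine the exponent of $1/\varepsilon$, which lies between $1$ and $O(f)$. Our construction takes expected time $m^{O(f)}$ and, unlike [7], does not come with a fast distance oracle.

### 1.3 Other Related Work on Fault-Tolerant Structures and Oracles

Single-source reachability under $f$ failures needs $\Theta(2^fn)$ edges in directed graphs [3]. Exact distance preservers under several failures are studied in [9].

Among oracles, stretch $1+\varepsilon$ is known in linear space for one failure [8], and in at least quadratic space for several [11]. Das and Gupta [15] recently obtained a single-source oracle for two failures in $\widetilde O(n^{3/2})$ space. All-pairs oracles with larger constant stretch appear in [19, 22]. These results do not provide the subgraphs sought here.

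Our proofs use several known ideas.

- Lemma 7 is an analogue, for distances, of the anti-isolation lemma for reachability (see [20]).
- Lemma 1 follows from it by Clarkson-style sampling [14, 18]. Small representative sets for metric problems are derived from similar extremal bounds in [10].
- Lemma 2 adapts the near-additive spanners of [17, 25] and their weighted versions [16]. Paths with few missing edges also appear in [21].
- Lemma 3 combines cluster growing [1], clustering along a minimum spanning tree [13], and the use of $f+1$ edge-disjoint structures [12, 7].
- Treating the vicinity of the failures separately is also central to [11]. Section 6 uses path buying [5].

## 2 An $f$-EFT $(1+\varepsilon)$-ASPT of Linear Size

We may assume that $G$ is connected, and we write $d=d_G$. A *failure set* is a set of at most $f$ edges. The *height* of $v$ under a failure set $F$ is $\phi_F(v)=d_{G-F}(s,v)$. Set
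$$q=\lceil4000/\varepsilon\rceil,\qquad \mu=180/q,\qquad q_j=2^jq,\qquad \beta_0=1,\qquad\beta_{j+1}=q_j\beta_j .$$
Since $\beta_j\ge q^j\ge2^{10j}$, we have
$$q_j\le q\beta_j^{1/10},\qquad \beta_{j+2}\le2q^2\beta_j^{6/5},\qquad\text{and}\qquad \beta_{j+1}\le\beta_j^3\ \text{ for } j\ge1. \tag{1}$$

The construction has three ingredients, proved in Sections 3–5.

The first selects a few ways of reaching $s$ that are nearly optimal under all failures. A *port* $p$ is an object with a vertex $v(p)$ and an offset $o(p)\ge0$. Its *value* is $\mathrm{val}_F(p)=o(p)+\phi_F(v(p))$.

**Lemma 1.** *Let $U$ be a finite set of ports, $\Delta>0$, and $L\ge1$ an integer. There is $S\subseteq U$ with $|S|\le(700L)^f$ such that, for every failure set $F$ and every $p\in U$ with $\mathrm{val}_F(p)\le f\Delta$, some $p'\in S$ has $\mathrm{val}_F(p')\le\mathrm{val}_F(p)+\Delta/L$.*

The second ignores failures. It lets us follow the light edges of any path until we come close to a small set of centers.

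**Lemma 2.** *There are a subgraph $H_A$ with $q^{O(f)}n$ edges and sets $V=A_0\supseteq A_1\supseteq\cdots$, all containing $s$, such that for every $j\ge0$:*

*(a) $|A_j\setminus\{s\}|\le n\beta_j^{-20f}$.*

*(b) $d_{H_A}(a,A_{j+1})\le4d(a,s)$ for all $a\in A_j$.*

*(c) For every $W>0$ and every path $P$ from $x$ to $y$, there are a vertex $z$ of $P$ and an $x$–$z$ walk of length at most $(1+\mu)w(P[x,z])+\beta_jW$. The walk uses only edges of $H_A$ and edges of $P$ heavier than $W$. Moreover, $z=y$ or $d_{H_A}(z,A_j)\le\beta_jW$.*

The third simulates one edge, even next to a failure. Its relative error grows slowly as the edge gets lighter.

**Lemma 3.** *There is a subgraph $H_B$ with $q^{O(f)}n$ edges and the following property. Let $\Delta>0$, let $F$ be a failure set, and let $(u,v)\notin F$ be an edge of weight $w$ with $\phi_F(v)=\phi_F(u)+w\le f\Delta$. Then some vertex $v'$ satisfies $\phi_F(v')\le\phi_F(v)-w/3$ and*
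$$d_{H_B-F}(v,v')\le\phi_F(v)-\phi_F(v')+\tfrac4q\,w\max\{1,\Delta/w\}^{1/10}.$$

### 2.1 The Construction

A *scale* is a number $\Delta=2^k$ with $k\in\mathbb Z$. For a given scale, put
$$\rho_j=\Delta/\beta_{j+1}^4,\qquad\eta_j=\Delta/\beta_{j+1}^5,\qquad W_j=\eta_j/\beta_j .$$
Then $W_j\le\eta_j\le\rho_j/q$ and $\eta_{j+1}\le\eta_j/2$.

Fix a shortest path $\pi(a,x)$ in $G$ for each pair $a,x$. A *$\rho$-exit* of $a$ is a walk $\pi(a,x)\circ(x,y)$ with $d(a,x)<\rho$ that has length at least $\rho$ or ends at $y=s$. We regard it as a port whose vertex is $y$ and whose offset is its length.

> **Algorithm 1.** Start with $H=H_A\cup H_B$. For all $0\le j\le i$, all $a\in A_i\setminus\{s\}$, and all scales $\Delta$ with $\eta_{i+1}/4<d(a,s)\le2f\Delta$:
>
> 1. Apply Lemma 1 to the $\rho_j$-exits of $a$, with $2\Delta$ in place of $\Delta$ and with $L=2\beta_{i+1}^5$. The resulting error is $\eta_i$.
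> 2. For each selected exit, add to $H$ its last edge and all its edges heavier than $W_{i+1}$.

**Lemma 4.** *$H$ has $q^{O(f)}n$ edges.*

*Proof.* Fix $i$ and $a$. The scales considered satisfy $d(a,s)/(2f)\le\Delta<4\beta_{i+2}^5d(a,s)$. So the number of pairs $(j,\Delta)$ is at most $(i+1)(1+\log_2(8f\beta_{i+2}^5))\le f\beta_{i+2}^2$.

Each pair selects at most $(1400\beta_{i+1}^5)^f$ exits, and each exit contributes at most $1+\Delta/W_{i+1}\le\beta_{i+2}^6$ edges. By (1), the total for $i$ and $a$ is at most $q^{O(f)}\beta_i^{16f}$. Lemma 2(a) bounds the overall sum by $q^{O(f)}n\sum_i\beta_i^{-4f}=q^{O(f)}n$. ∎

### 2.2 Bounding the Stretch

Fix a failure set $F$ and write $\phi=\phi_F$. Fix a target $t\ne s$ of finite height, and let $\Delta$ be the scale with $f\Delta/2<\phi(t)\le f\Delta$.

We will descend from $t$ to $s$, allowing a larger error at heights close to those of the failures. For real $y$, let $\zeta(y)$ be the minimum of $|y-\phi(x)|$ over the endpoints $x$ of edges in $F$, or $\infty$ if none has finite height. Let
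$$g(y)=\max\{1,\sqrt{\Delta/\zeta(y)}\}.$$
There are at most $2f$ endpoints, so
$$\int_0^{f\Delta}g(y)\,dy\le f\Delta+2f\int_{-\Delta}^{\Delta}\sqrt{\Delta/|y|}\,dy=9f\Delta. \tag{2}$$

A *move* is a walk in $H-F$ from a vertex $v$ to a vertex $v'$ of smaller height. Its *progress* is $\phi(v)-\phi(v')$, and its *excess* is its length minus its progress.

**Lemma 5.** *From every $v\ne s$ with $\phi(v)\le f\Delta$ there is a move to some $v'$ whose excess is at most $\frac{206}q\int_{\phi(v')}^{\phi(v)}g$, plus an additional $\Delta/q$ if $v'=s$.*

*Proof.* We first record a consequence of Lemma 3. Suppose that $\phi(z)\le f\Delta$ and that a shortest $z$–$s$ path in $G-F$ starts with an edge of weight $w$. Let $I=[\phi(z)-w/3,\phi(z)]$, and assume that
$$w\ge\Delta,\qquad\text{or}\qquad\zeta(y)\le12\Delta(w/\Delta)^{1/5}\ \text{ for all } y\in I. \tag{3}$$
Then $g\ge\frac14\max\{1,\Delta/w\}^{1/10}$ on $I$. So Lemma 3 gives a move from $z$ with progress at least $w/3$ and excess at most $\frac{48}q\int_Ig$. We call it an *edge move*.

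If $\zeta(\phi(v))=0$, then (3) holds for $z=v$, and an edge move proves the lemma. Otherwise, let $j\ge0$ be least with $\zeta(\phi(v))>10\rho_j$, and write $\rho=\rho_j$.

Let $x$ be an endpoint of a failed edge that is nearest to $v$ in $G$, if there is one. The path $\pi(v,x)$ avoids $F$, so $d(v,x)\ge|\phi(v)-\phi(x)|>10\rho$. Therefore
$$\text{no edge with an endpoint within distance } 10\rho \text{ of } v \text{ is in } F. \tag{4}$$

Define the *debt* of a walk of length $\ell$ from $v$ to $z$ as $\ell-(1+\mu)(\phi(v)-\phi(z))$.

Take a shortest $v$–$s$ path in $G-F$. Let $P$ be its longest prefix that has length at most $\rho$ and no edge heavier than $W_j$. Apply Lemma 2(c) to $P$ at level $j$, with $W=W_j$. We get a walk in $H_A$ from $v$ to a vertex $z$ of $P$, with debt at most $\eta_j$. Its length is at most $2\rho$, so it avoids $F$ by (4).

**Case 1: $d_{H_A}(z,A_j)>\eta_j$.** Then $j\ge1$, $z\neq s$, and $z$ is the last vertex of $P$. If $w(P)\ge\rho/2$, we stop. The excess is at most $\mu w(P)+\eta_j\le\frac{182}q w(P)$, which suffices because $g\ge1$.

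Otherwise, the edge following $P$ has weight $w>W_j$. By the minimality of $j$, on $I=[\phi(z)-w/3,\phi(z)]$ we have
$$\zeta(y)\le11\rho_{j-1}+(\phi(z)-y).$$
By (1), $w>W_j\ge\Delta\beta_j^{-16}$. Hence $\rho_{j-1}=\Delta\beta_j^{-4}\le\Delta(w/\Delta)^{1/5}$ whenever $w<\Delta$. So (3) holds, and we append an edge move from $z$.

On the top part of $I$, of length $W_j/3$, we have $\zeta\le12\rho_{j-1}$, and thus $g\ge\beta_j^2/4\ge q\beta_j/4$. It follows that $\eta_j=\beta_jW_j\le\frac{12}q\int_Ig$. The total excess is at most $\mu w(P)+\frac{60}q\int_Ig$, which is within the claimed bound.

**Case 2: $d_{H_A}(z,A_j)\le\eta_j$.** We extend the walk in rounds $i=j,j+1,\dots$. At the start of round $i$, the walk lies in $H-F$ and ends at a vertex $z$ with $d_{H_A}(z,A_i)\le\eta_i$. Round $i$ will add at most $6\eta_i$ to the debt, so the debt never exceeds $13\eta_j$. In particular, the end of the walk after each step below has height at most $\phi(v)+13\eta_j\le2f\Delta$.

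*Step 1.* If $\phi(z)\le\phi(v)-\rho/2$, stop. Otherwise, the walk has length at most $(1+\mu)\rho/2+13\eta_j\le\rho$. Extend it in $H_A$, by length at most $\eta_i$, to some $a\in A_i$. The extension avoids $F$ by (4), and adds at most $(2+\mu)\eta_i\le3\eta_i$ to the debt. If $a=s$, stop. If $d_{H_A}(a,A_{i+1})\le\eta_{i+1}$, start the next round at $a$.

*Step 2.* Otherwise, Lemma 2(b) gives $d(a,s)>\eta_{i+1}/4$. Also $d(a,s)\le\phi(a)\le2f\Delta$. So Algorithm 1 selected $\rho$-exits for $(i,j,a,\Delta)$. Since $d(v,a)\le2\rho$, no failed edge has an endpoint within distance $8\rho$ of $a$.

On a shortest $a$–$s$ path in $G-F$, consider the first edge that reaches $s$ or brings the length to at least $\rho$. The part before this edge is also a shortest path in $G$. Hence some $\rho$-exit of $a$ has value $\phi(a)$, and some selected exit $Q=\pi(a,x)\circ(x,y)$ has value at most $\phi(a)+\eta_i$. As $Q$ avoids $F$, every vertex $z'$ along $Q$ satisfies
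$$w(Q[a,z'])+\phi(z')\le\phi(a)+\eta_i. \tag{5}$$

Apply Lemma 2(c) to $\pi(a,x)$ at level $i+1$, with $W=W_{i+1}$. We get a walk from $a$ to a vertex $z'$ of $\pi(a,x)$. It lies in $H$, because the heavy edges of $Q$ were added. It avoids $F$, because its length is at most $2\rho$. Append it. By (5), the debt grows by at most $(1+\mu)\eta_i+\eta_{i+1}\le3\eta_i$.

If $d_{H_A}(z',A_{i+1})\le\eta_{i+1}$, start the next round at $z'$. Otherwise $z'=x$, and we append the edge $(x,y)$ of $H-F$ and stop. By (5) for $y$, Step 2 still adds at most $3\eta_i$ to the debt. Moreover, either $y=s$ or
$$\phi(y)\le\phi(a)+\eta_i-\rho\le\phi(v)+14\eta_j-\rho\le\phi(v)-\rho/2.$$

The process ends, since $A_i=\{s\}$ for large $i$. The resulting move has excess at most $\mu$ times its progress, plus $13\eta_j$. If it ends at $s$, we use $13\eta_j\le\Delta/q$. Otherwise, its progress is at least $\rho/2$, so $13\eta_j$ is at most $26/q$ times the progress. ∎

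The main result now follows.

**Theorem 6.** *For all $f\ge1$ and $0<\varepsilon\le1$, every undirected $n$-vertex graph with positive real weights has an $f$-EFT $(1+\varepsilon)$-ASPT with $(2/\varepsilon)^{O(f)}n$ edges.*

*Proof.* Lemma 4 gives the size of $H$. Starting from $t$, apply Lemma 5 repeatedly. Heights strictly decrease, so we reach $s$, and the height intervals of the moves partition $[0,\phi(t)]$. By (2) and $f\Delta<2\phi(t)$,
$$d_{H-F}(s,t)\le\phi(t)+\frac{206\cdot9f\Delta+\Delta}{q}\le\Big(1+\frac{3710}q\Big)\phi(t)\le(1+\varepsilon)\phi(t).\qquad∎$$

All the proofs are constructive. The only costly operation is the covering test in Section 3, which can be done by enumerating the failure sets. This gives expected construction time $m^{O(f)}$.

## 3 A Small Set of Representative Ports

Consider a finite family of triples $(Q_i,b_i,F_i)$, $i\in I$. Each $Q_i$ is a simple path ending at $s$. Each $b_i$ assigns integer labels to the vertices of $Q_i$, nondecreasing along the path. Each $F_i$ is a set of at most $f$ edges. Call the family *isolated* if
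$$i\ne j,\quad x\in V(Q_i)\cap V(Q_j),\quad b_j(x)\le b_i(x)\quad\Longrightarrow\quad F_i \text{ contains an edge of } Q_j \text{ before } x.$$
A vertex is *shared* if it lies on at least two of the paths.

**Lemma 7.** *Let $f,B\ge0$. If all labels of shared vertices in an isolated family lie in $\{1,\dots,B\}$, then $|I|\le h(f,B):=5^f\binom{B+f}f$.*

*Proof.* We use induction on $f+B$. If $f=0$ or $B=0$, then $|I|\le1$, because $s$ lies on every path.

Otherwise, let $J$ be the set of $j$ such that $b_j$ gives label $1$ to some shared vertex. In the family $I\setminus J$, shared vertices have labels in $\{2,\dots,B\}$. Shifting the labels gives $|I\setminus J|\le h(f,B-1)$.

For $j\in J$, let $y_j$ be the first shared vertex of $Q_j$, so that $b_j(y_j)=1$. Choose $i(j)\ne j$ whose path contains $y_j$. Since $b_j(y_j)\le b_{i(j)}(y_j)$, the set $F_{i(j)}$ contains an edge $e_j$ of $Q_j$ before $y_j$. This edge has an unshared endpoint, so it lies on no other path. In particular, the edges $e_j$ are distinct.

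Let $I_r$ be the set of indices that equal $i(j)$ for exactly $r$ values of $j$. Then $|J|=\sum_{r=1}^fr|I_r|$.

The graph on $I$ with edges $\{j,i(j)\}$ is 3-colorable, since each of its subgraphs has at most as many edges as vertices. Thus $I_r$ contains an independent set $I'$ with $|I'|\ge|I_r|/3$. For each $i\in I'$, delete from $F_i$ the $r$ edges $e_j$ with $i(j)=i$. These edges lie on no path of $I'$, so $I'$ remains isolated. Hence $|I_r|\le3h(f-r,B)$.

Finally, $3\sum_{r\ge1}r5^{-r}=15/16$, and so
$$|I|\le5^f\binom{B+f-1}f+3\sum_{r=1}^fr\,5^{f-r}\binom{B+f-1}{f-1}\le5^f\binom{B+f}f.\qquad∎$$

*Proof of Lemma 1.* For $k\ge0$, let $\delta_k=\Delta/(2^{k+1}L)$ and $h_k=(82\cdot2^kL)^f$. Say that a set $R$ *$k$-covers* a port $p$ if, for every failure set $F$ with $\mathrm{val}_F(p)\le2f\Delta$, some $p'\in R$ has $\mathrm{val}_F(p')\le\mathrm{val}_F(p)+\delta_k$.

We claim that in any set $R$ of ports, at most $h_k$ ports $p$ fail to be $k$-covered by $R\setminus\{p\}$. For each such port $p_i$, choose a witnessing failure set $F_i$ and a shortest path $Q_i$ from $v(p_i)$ to $s$ in $G-F_i$. Set
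$$b_i(x)=1+\big\lfloor\big(o(p_i)+w(Q_i[v(p_i),x])\big)/\delta_k\big\rfloor.$$
Suppose that $i\neq j$, that $b_j(x)\le b_i(x)$, and that $F_i$ misses $Q_j$ before $x$. Following $Q_j$ to $x$ and then $Q_i$ shows that $\mathrm{val}_{F_i}(p_j)<\mathrm{val}_{F_i}(p_i)+\delta_k$, contrary to the choice of $F_i$. So the family is isolated. Its labels are at most $B=1+2^{k+2}fL$, and $h(f,B)\le(5e(1+B/f))^f\le h_k$. This proves the claim.

Let $M_k=2^{f+2}h_k$, so that $M_{k+1}=2^fM_k$. Given a set $U'$ of at most $M_{k+1}$ ports, form $R$ by sampling each port independently with probability $\theta=2^{-f-1}$. Whether $R\setminus\{p\}$ $k$-covers $p$ is independent of whether $p\in R$. The claim therefore gives
$$\theta\sum_{p\in U'}\Pr[R\setminus\{p\}\text{ does not } k\text{-cover } p]\le h_k .$$
Add to $R$ all ports of $U'$ that it does not $k$-cover. The resulting set $k$-covers every port of $U'$, and its expected size is at most $\theta M_{k+1}+h_k/\theta=M_k$. So some such set has size at most $M_k$.

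Start from $U$, with $k$ large enough, and repeat this reduction down to $k=0$. The final set has size at most $M_0\le(700L)^f$. The errors sum to at most $\Delta/L$. In particular, a value that starts at most $f\Delta$ stays at most $2f\Delta$, so each covering step applies. ∎

## 4 A Hierarchy of Centers

This section proves Lemma 2. Let $\varepsilon_j=10/q_j$ and $\mu_j=9\sum_{i<j}\varepsilon_i\le\mu$. Note that $1+\mu_j+\varepsilon_j\le2$.

We construct the sets $A_j$ together with graphs $H_0\subseteq H_1\subseteq\cdots$, whose union is $H_A$. We maintain property $(c_j)$, which is statement (c) at level $j$ with $H_j$ and $\mu_j$ in place of $H_A$ and $\mu$. For $j=0$, take $A_0=V$ and no edges; then $(c_0)$ holds with $z=x$. Assume $(c_j)$, and initialize $H_{j+1}=H_j$.

**Linking nearby centers.** Let $K=2q_j^{20f}$ and $\xi=\varepsilon_j/(5K)$. Each $a\in A_j\setminus\{s\}$ grows a list $N(a)$, initially $\{a\}$. It adds one vertex of $A_j$ per round, until $|N(a)|=K$ or $N(a)=A_j$.

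Let $r_k=d(a,A_j\setminus N(a))$ at the start of round $k$. This sequence is nondecreasing. We ensure that, after round $k$,
$$d_{H_{j+1}}(a,b)\le(1+\mu_j+5k\xi)\min\{d(a,b),r_k\}\qquad\text{for all } b\in N(a). \tag{6}$$

In round $k$, let $P$ be a shortest path from $a$ to a nearest vertex $b$ of $A_j\setminus N(a)$. Write $r=r_k$ for its length. Let $x$ be the last vertex of $P$ within $H_j$-distance $\xi r$ of some $c\in N(a)$. Since $d(a,c)\le w(P[a,x])+\xi r$, the invariant gives
$$d_{H_{j+1}}(a,x)\le(1+\mu_j+5(k-1)\xi)\,w(P[a,x])+3\xi r.$$
If $x=b$, add $b$ to $N(a)$.

Otherwise, let $x^+$ follow $x$ on $P$. Add to $H_{j+1}$ the edge $(x,x^+)$ and all edges of $P$ heavier than $W=\xi r/\beta_j$. Apply $(c_j)$ to $P[x^+,b]$. In either of its outcomes, the vertex $z$ is within $H_j$-distance $\xi r$ of some $b'\in A_j$. By the choice of $x$, we have $b'\notin N(a)$, and hence $d(a,b')\ge r$. Going through $x$ and $z$ gives $d_{H_{j+1}}(a,b')\le(1+\mu_j+5k\xi)r$. Add $b'$ to $N(a)$.

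This establishes (6). Each round adds at most $1+\beta_j/\xi\le K\beta_{j+1}$ edges.

**Choosing the next centers.** After the last round, let $R(a)=d(a,A_j\setminus N(a))$. Scan the vertices $a$ with $R(a)<\infty$ by nondecreasing $R(a)$. Select $a$ if $N(a)$ is disjoint from the lists of all previously selected vertices. Let $A_{j+1}$ consist of $s$ and the selected vertices.

The selected lists are disjoint and have size $K$. If any vertex is selected, then $|A_j|\le2|A_j\setminus\{s\}|$. Hence $|A_{j+1}\setminus\{s\}|\le|A_j\setminus\{s\}|/q_j^{20f}$, which proves (a). By (1), the total number of edges is at most
$$\sum_jn\beta_j^{-20f}\cdot4q_j^{40f}\beta_{j+1}=q^{O(f)}n.$$

Next, for all $a,b\in A_j$,
$$d_{H_{j+1}}(a,b)\le(1+\mu_j+\varepsilon_j)d(a,b)\qquad\text{or}\qquad d_{H_{j+1}}(a,A_{j+1})\le4d(a,b). \tag{7}$$
This is trivial if $a=s$, and follows from (6) if $b\in N(a)$. Otherwise $R(a)\le d(a,b)$, and $N(a)$ meets the list of a selected vertex $a'$ with $R(a')\le R(a)$. Then (6) gives $d_{H_{j+1}}(a,a')\le2R(a)+2R(a')\le4d(a,b)$. Taking $b=s$ in (7) proves (b).

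**Following a path.** It remains to prove $(c_{j+1})$. Given $P$ and $W$, put $\lambda=\beta_jW$ and $\Lambda=\lambda/\varepsilon_j\geq W$. Starting from $x$, cut $P$ into consecutive minimal pieces of length at least $\Lambda$; the last piece may be shorter. Each piece is a *block* of length at most $2\Lambda$, possibly followed by one edge heavier than $\Lambda$. We may use that edge directly.

Consider a block $P'$ from $x'$ to $y'$. Apply $(c_j)$ to $P'$, obtaining $z_1$. Then apply $(c_j)$ to the reverse of $P'[z_1,y']$, obtaining $z_2$.

If $z_1=z_2$, the two walks cross the block with total length at most $(1+\mu_j)w(P')+2\lambda$. Otherwise, $z_1$ and $z_2$ are within $H_j$-distance $\lambda$ of vertices $a$ and $b$ of $A_j$, respectively, and $d(a,b)\le w(P'[z_1,z_2])+2\lambda$. Apply (7).

- Under the first alternative, we cross the block through $z_1,a,b,z_2$, with length at most $(1+\mu_j+\varepsilon_j)w(P')+8\lambda$.
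- Under the second, $d_{H_{j+1}}(z_1,A_{j+1})\le9\lambda+8\Lambda\le\beta_{j+1}W$, and we stop at $z=z_1$.

Process the pieces in order, and let $z=y$ if we never stop. We enter at most $1+w(P[x,z])/\Lambda$ blocks. So the walk has length at most
$$(1+\mu_j+9\varepsilon_j)\,w(P[x,z])+8\lambda\le(1+\mu_{j+1})\,w(P[x,z])+\beta_{j+1}W.$$
This proves $(c_{j+1})$ and Lemma 2. ∎

## 5 Simulating a Single Edge

This section proves Lemma 3. It is enough to establish the following statement.

> (∗) Every spanning subgraph $G'$ of $G$ has an edge set $X$ of size $q^{O(f)}n$ such that the conclusion of Lemma 3 holds, with $X$ in place of $H_B$, whenever $(u,v)\in E(G')$ and $F\cap X=\emptyset$. Heights still refer to $G-F$.

Indeed, apply (∗) $f+1$ times, each time to the edges not chosen so far. Let $H_B$ be the union of the resulting disjoint sets $X_0,\dots,X_f$. If $(u,v)\in H_B$, take $v'=u$. Otherwise, $(u,v)$ belongs to all $f+1$ graphs, and some $X_k$ is disjoint from $F$.

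To prove (∗), first put a minimum spanning forest $T$ of $G'$ into $X$, and root each of its trees. For $\omega$ a power of two, let $E^\omega$ be the set of edges of $G'$ with weight in $[\omega,2\omega)$. We treat each class separately.

**Initial clusters.** Divide the weighted depths in $T$ into bands of width $\omega/q$, with a uniformly random shift. Cut every edge of $T$ that joins different bands. The remaining components are *clusters*, and they have diameter at most $\delta_0=2\omega/q$ in $T$. An edge $e$ of $T$ is cut with probability at most $qw(e)/\omega$. Fix a shift for which the number of cut edges lighter than $2\omega$ is at most its expectation.

Let $E_0$ be the set of edges of $E^\omega$ that join different clusters, and let $\mathcal C_0$ be the set of clusters incident to them. The path in $T$ between the ends of such an edge has only edges lighter than $2\omega$. So each cluster of $\mathcal C_0$ is incident to a cut edge lighter than $2\omega$. Writing $n_\omega=|\mathcal C_0|$, we obtain
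$$\sum_\omega n_\omega\le2q\sum_{e\in T}\ \sum_{\omega>w(e)/2}\frac{w(e)}\omega\le8qn. \tag{8}$$

**Merging clusters.** Let $K=2\cdot5^{10f}$ and $\delta_{i+1}=5\delta_i+8\omega$, so that $\delta_i\le3\cdot5^i\omega$. We build families $\mathcal C_i$ of disjoint clusters and sets $E_i\subseteq E^\omega$ such that:

- $|\mathcal C_i|\le n_\omega/K^i$;
- any two vertices in the same cluster of $\mathcal C_i$ are at $X$-distance at most $\delta_i$;
- every edge of $E_i$ joins two different clusters of $\mathcal C_i$;
- the ends of every edge of $E^\omega\setminus E_i$ are at $X$-distance at most $\delta_i$.

These properties hold for $i=0$. Given level $i$, consider the graph that $E_i$ defines on $\mathcal C_i$. A cluster is *small* if it has fewer than $K$ neighbors, and *large* otherwise. For each small cluster, add to $X$ one edge of $E_i$ to each neighbor. The ends of any edge of $E_i$ incident to a small cluster are now at $X$-distance at most $2\delta_i+2\omega\le\delta_{i+1}$.

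Choose a maximal set of large clusters with pairwise disjoint closed neighborhoods. There are at most $|\mathcal C_i|/K$ of them, and every large cluster is within two hops of one. Grow a breadth-first forest of depth two from the chosen clusters, and add to $X$ one edge of $E_i$ per forest edge. Merge each tree of the forest into one cluster of $\mathcal C_{i+1}$. Its diameter is at most $5\delta_i+8\omega$.

Let $E_{i+1}$ consist of the edges of $E_i$ between large clusters that lie in different trees. The four properties hold at level $i+1$, and we added at most $K|\mathcal C_i|$ edges.

**Selecting edges.** Let $\Delta_i=(5^{i+1}q)^{10}\omega$. For each $C\in\mathcal C_i$, regard every edge $(u,v)\in E_i$ with $v\in C$ as a port with vertex $u$ and offset $w(u,v)$. Apply Lemma 1 to these ports, with $\Delta_i$ and $L=q\Delta_i/\omega$, so that the error is $\omega/q$. Add the selected edges to $X$.

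Altogether, the class $E^\omega$ contributes at most
$$\sum_{i\ge0}\frac{n_\omega}{K^i}\Big(K+(700\cdot5^{10}q^{11})^f\,5^{10fi}\Big)=q^{O(f)}n_\omega$$
edges. By (8), $|X|=q^{O(f)}n$.

**Correctness.** Let $\Delta$, $F$ and $(u,v)\in E^\omega$ be as in (∗), and let $w=w(u,v)$. Take the least $i\ge0$ with $\Delta\le\Delta_i$. If $i\ge1$, then $5^i<(\Delta/\omega)^{1/10}/q$. Since $\omega\le w$, for every $i\ge0$ we get
$$\delta_i\le\tfrac3q\,w\max\{1,\Delta/w\}^{1/10}.$$

If $(u,v)\notin E_i$, take $v'=u$. Otherwise, $(u,v)$ is a port of value $\phi_F(v)\le f\Delta_i$ for the cluster $C\in\mathcal C_i$ containing $v$. Hence some selected edge $(v',c)$ with $c\in C$ satisfies
$$w(v',c)+\phi_F(v')\le\phi_F(v)+\omega/q.$$
Then $\phi_F(v)-\phi_F(v')\ge\omega-\omega/q\ge w/3$, and
$$d_X(v,v')\le\delta_i+w(v',c)\le\phi_F(v)-\phi_F(v')+\delta_i+\omega/q.$$
As $X$ is disjoint from $F$, this proves (∗) and Lemma 3. ∎

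## 6 Directed Graphs and Vertex Failures

Lemma 7 does not use undirectedness, so it also applies in a more general setting.

**Theorem 8.** *Let $G$ be directed, with weights in $[1,w_{\max}]$, and let $0<\varepsilon\le1$. There is a subgraph with $n\log^2n\cdot O(\varepsilon^{-1}\log n\log(nw_{\max}))^f$ edges that preserves distances from $s$ within a factor $1+\varepsilon$ after any $f$ edges or vertices fail.*

*Proof.* Split each vertex into an in-copy and an out-copy joined by an edge of weight zero, and put these edges into $H$. It now suffices to handle edge failures, and every edge outside $H$ has weight at least $1$.

A *request* $c$ is a pair $(F_c,t_c)$ with $t_c$ reachable from $s$ in $G-F_c$. There are $n^{O(f)}$ requests. For each, we maintain a simple $s$–$t_c$ path $Q_c$ in $G-F_c$, initially a shortest one.

We run $R=\lceil\log_2(2n)\rceil+1$ phases, and set $\gamma=\varepsilon/(2R)$. Each phase will halve the number of edges of each $Q_c$ outside $H$, and multiply its length by at most $1+\gamma$. At the end, every $Q_c$ lies in $H$ and has stretch at most $(1+\gamma)^R\le1+\varepsilon$.

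Call an edge *new* if it is outside $H$ at the start of the phase, and let $\ell_c$ count the new edges of $Q_c$. Consider requests $c,c'$ whose paths enter $v$ by new edges. Say that $c'$ *dominates $c$ at $v$* if some vertex $x$ strictly precedes $v$ on both paths, $Q_{c'}[x,v]$ avoids $F_c$, and
$$w(Q_{c'}[x,v])\le(1+\gamma)\,w(Q_c[x,v]).$$
Every such request dominates itself.

Take a set of such requests, none of which dominates another at $v$. Their edges into $v$ are distinct. Reverse the paths $Q_c[s,v]$, and give each its own copy of $v$, labeled $1$. Label the other vertices by $b_c(x)=1+\lfloor\log_{1+\gamma}w(Q_c[x,v])\rfloor$. This family is isolated. By Lemma 7, it has at most $h=O(\gamma^{-1}\log(nw_{\max}))^f$ members. Turán's theorem then shows that any $k$ requests entering $v$ by new edges contain at least $k^2/(2h)$ ordered dominating pairs, counting the pairs $(c,c)$.

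We *buy* requests one at a time, adding their paths to $H$. A new edge of $Q_c$ entering $v$ is *settled* once a bought request dominates $c$ at $v$. A request is *open* while more than half of its new edges are unsettled. Let $S_v$ be the set of open requests with an unsettled new edge entering $v$. Define
$$\Phi=\sum_v\sum_{k=1}^{|S_v|}\frac1k,$$
which is initially $O(fn\log n)$.

Buying an open request $c'$ lowers $\Phi$ by at least
$$\sum_{v:\,c'\in S_v}\frac{|\{c\in S_v: c' \text{ dominates } c \text{ at } v\}|}{|S_v|}.$$
Summed over all open $c'$, this is at least $\sum_v|S_v|/(2h)\ge\sum_{c'\text{ open}}\ell_{c'}/(4h)$. So some open $c'$ lowers $\Phi$ by at least $\ell_{c'}/(4h)$, and we buy it. Repeating this closes all requests with $O(hfn\log n)$ added edges.

Finally, scan each $Q_c$ backwards. On meeting a settled edge entering $v$, replace $Q_c[x,v]$ by the corresponding subpath of a bought dominating request, and resume the scan at $x$. Then remove cycles. The replaced subpaths are edge-disjoint and contain all settled edges. Thus the length grows by a factor of at most $1+\gamma$, and at most $\ell_c/2$ edges remain outside $H$. Summing over the phases gives the stated size. ∎

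## A. A Lower Bound to the Size of an $f$-EFT $\sigma$-ASPT

The construction combines the binary tree of [3, 7] with the path of decreasing detours of [23].

**Theorem 9.** *Let $f,k\ge1$ be integers, $n\ge k2^{f+1}$, and $\sigma<\frac{2k+1}{2k-1}$. There is an undirected weighted $n$-vertex graph in which every $f$-EFT $\sigma$-ASPT has at least $k2^{f-2}n$ edges.*

*Proof.* Take a path $s=p_1,\dots,p_k$ and complete binary trees $T_1,\dots,T_k$ of height $f-1$. Give all these edges a small weight $\gamma>0$. Join $p_i$ to the root of $T_i$ by an edge of weight $2(k-i)+\gamma$. This uses $k2^f\le n/2$ vertices. Let $Y$ be the set of remaining vertices, and join every vertex of $Y$ to every leaf by an edge of weight $1$.

Fix a leaf $x$ of $T_i$ and a vertex $y\in Y$. Let $F$ consist of the $f-1$ edges of $T_i$ that branch off the path from its root to $x$, together with $(p_i,p_{i+1})$ if $i<k$. Then
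$$d_{G-F}(s,y)\le2(k-i)+1+(k+f)\gamma.$$

Consider an $s$–$y$ path in $G-F$ that avoids $(x,y)$. It first enters $Y$ either from a leaf of some $T_{i'}$ with $i'<i$, or from $x$. In the latter case it needs at least three edges of weight $1$. In both cases, its length is at least $2(k-i)+3$.

For small $\gamma$, the ratio of these two bounds exceeds $\sigma$. So all $k2^{f-1}|Y|\ge k2^{f-2}n$ edges between the leaves and $Y$ are necessary. ∎

Take $k=1$ for $\sigma<3$, and $k=\lfloor1/\varepsilon\rfloor$ for $\sigma=1+\varepsilon$. If $n<k2^{f+1}$, first decrease $k$ and $f$ until $n/2\le k2^{f+1}\le n$. This gives the lower bounds stated in Section 1.2.
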